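\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\allowdisplaybreaks

\title[Critical threshold for a kinetic granular equation]{The sharp critical threshold for a kinetic equation of granular media and local alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the one-dimensional kinetic equation of granular media with quadratic interaction potential. It is also the kinetic Cucker-Smale equation whose communication weight is a Dirac mass, and we allow an additional smooth nonlocal weight. We give an explicit condition on the initial datum which is necessary and sufficient for global regularity: $\lambda\nu\leq 1$, where $\lambda$ is the local coupling strength and $\nu$ is the distribution of the conserved variable in the first-order reduction of the equation. The proof rests on an exact formula for the time integral of the density along a characteristic. For purely local interactions we deduce: (i) generic finite-time blow-up on the torus for every coupling strength, including arbitrarily small smooth perturbations of homogeneous states, (ii) the exact growth rate of subcritical solutions on the line, and (iii) that measure solutions with smooth data develop an atom if and only if the condition fails.
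\end{abstract}

\maketitle

\section{Introduction}

Inelastic grains and flocking agents both reduce their relative velocities when they meet. If the interaction is local in space, the resulting kinetic equations combine two competing effects. Friction concentrates the distribution in velocity, while free transport carries particles away from each other and interrupts the interaction. Equations of this kind were proposed for granular media in \cite{MY-93,BCP-97,T-00}. They have recently reappeared in \cite{CHLW-26} as a large-scale limit of the Cucker-Smale (CS) model \cite{CS-07}.

We consider the equation
\begin{align}\label{sysk}
\begin{aligned}
&\partial_tf+v\,\partial_xf+\partial_v(F[f]\,f)=0,\quad t\geq 0,\ (x,v)\in\Omega\times\RR,\\
&F[f](t,x,v):=\lambda\int_{\RR}(w-v)f(t,x,w)\,dw+\int_{\Omega\times\RR}\phi(x-y)(w-v)f(t,y,w)\,dy\,dw,\\
&f_{t=0}=f_0.
\end{aligned}
\end{align}
Here $\Omega$ is the line $\RR$ or the torus $\TT=\RR/\mathbb{Z}$, and $\lambda>0$. The weight $\phi\geq0$ is a smooth function on $\Omega$, bounded together with its derivatives. Thus \eqref{sysk} is the kinetic CS equation with communication weight $\lambda\delta_0+\phi$. The case of main interest is $\phi=0$, which is the granular media equation with quadratic potential,
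\begin{equation}\label{gran}
\partial_tf+v\,\partial_xf=\lambda\,\partial_v\big((\rho v-j)f\big),\qquad \rho:=\int_\RR f\,dv,\quad j:=\int_\RR vf\,dv.
\end{equation}

{\sc Agueh} and {\sc Carlier} \cite{AC-16} constructed global measure solutions of \eqref{gran}, and raised the question of the conditions under which equations of this type have global smooth solutions. {\sc Carrillo}, {\sc Shu}, {\sc Wang} and {\sc Xu} \cite{CSWX-24} predicted, on heuristic and numerical grounds, that solutions of \eqref{gran} with finite mass exhibit a threshold between regularity and blow-up. To our knowledge, the best global regularity result is that of {\sc Cheng}, {\sc Ha}, {\sc Lee} and {\sc Wang} \cite{CHLW-26}, which requires a sufficiently small coupling.

The goal of this paper is to determine the threshold exactly. We decide, for every smooth compactly supported datum, whether the solution is global. The main difficulty is to prove regularity all the way up to the threshold, including the critical case.

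\subsection{Main result}

Our approach follows the idea of {\sc Peszek} and {\sc Poyato} \cite{PP-22}. One writes the communication weight as $W''$ and replaces the velocity by $\omega=v+W'*\rho$. The equation becomes a family of first-order continuity equations indexed by $\omega$, and the distribution $\nu$ of $\omega$ does not depend on time. Hypotheses on the dynamics can then be placed on $\nu$. In dimension one the weights of \cite{PP-22} are $|x|^{-\alpha}$ with $\alpha\in(0,1)$. Since $(1-\alpha)|x|^{-\alpha}\to2\delta_0$ as $\alpha\to1$, equation \eqref{gran} lies at the endpoint of that family. For \eqref{gran} itself the conserved variable was found earlier in \cite{AC-16}.

We work with initial data in the class
$$\cD:=\{f_0\in C_c^\infty(\Omega\times\RR):\ f_0\geq0,\ f_0\not\equiv0\},$$
and we identify functions on $\TT$ with periodic functions on $\RR$. Each $f_0\in\cD$ generates a unique smooth solution on a maximal interval $[0,T^*)$, see Proposition \ref{local}. Let $A_0:\RR\to\RR$ be any primitive of $\lambda\rho_0+\phi*\rho_0$, and set
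\begin{equation}\label{nu}
\nu(\omega):=\int_{\RR}f_0\big(x,\omega-A_0(x)\big)\,dx,\qquad \theta:=\lambda\max_{\omega\in\RR}\nu(\omega).
\end{equation}
The integral is taken over the whole line also when $\Omega=\TT$. The function $\nu$ is smooth, and it is compactly supported if $\Omega=\RR$ and periodic if $\Omega=\TT$. A different choice of $A_0$ only translates $\nu$.

\begin{theo}[Critical threshold]\label{main1}
Let $\Omega=\RR$ or $\Omega=\TT$, and let $f_0\in\cD$. Then
$$T^*=+\infty\quad\mbox{if and only if}\quad\theta\leq1.$$
If $\theta>1$, then for every compact interval $I$ with $\lambda\int_I\nu\,d\omega>|I|$ we have
\begin{equation}\label{TI}
T^*\leq T_I:=\frac{\diam\{x\in\RR:\ (x,v)\in\supp f_0\mbox{ and }v+A_0(x)\in I\mbox{ for some }v\}}{\lambda\int_I\nu\,d\omega-|I|},
\end{equation}
and moreover
\begin{equation}\label{rate}
\limsup_{t\uparrow T^*}\ (T^*-t)^{\frac{\theta}{\theta-1}}\,\|f(t)\|_\infty>0.
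\end{equation}
\end{theo}

On the torus with $\phi=0$, the mean value of $\lambda\nu$ is exactly $1$. Hence no datum is strictly subcritical, and global solutions are exceptional.

\begin{theo}[Generic blow-up on the torus]\label{main2}
Let $\Omega=\TT$, $\phi=0$, and let $\lambda>0$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item A datum $f_0\in\cD$ generates a global smooth solution if and only if $\lambda\nu\equiv1$.
\item The data with $T^*<+\infty$ form a subset of $\cD$ which is open in the $L^1$ topology and dense in the $C^\infty$ topology.
\item Let $0\leq h\in C_c^\infty(\RR)$ have integral $M>0$ and let $u_0\in C^\infty(\TT)$. Assume that
$$r(\omega):=-\frac1M\int_\RR h(\omega-\lambda Mx)\,u_0'(x)\,dx$$
is not identically zero. Then the lifespan for the datum $h(v-\varepsilon u_0(x))$ satisfies $c/\varepsilon\leq T^*\leq C/\varepsilon$ for all small $\varepsilon>0$, with constants $c,C>0$ independent of $\varepsilon$.
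\end{enumerate}
\end{theo}

\begin{rem}

$\,$

(i) The condition $\lambda\int_\RR\sup_vf_0(x,v)\,dx\leq1$ implies $\theta\leq1$. However, $\theta\leq1$ restricts neither the mass nor the size of $f_0$. For instance, let $\Omega=\RR$, $\phi=0$ and
$$f_0(x,v)=\varphi(v+\beta x)\,\chi(x/R),\qquad\beta>0.$$
Here $\varphi,\chi\in C_c^\infty(\RR)$ are nonnegative, $\varphi$ is even with $\varphi(0)>0$ and integral $\bar\rho$, and $\chi\leq1$ with $\chi=1$ on $[-1,1]$. Take $A_0(0)=0$. If $\lambda\bar\rho\leq\beta/2$, the substitution $z=\beta x-A_0(x)$ in \eqref{nu} gives $\theta\leq1$ for every $R$. If $\lambda\bar\rho>\beta/2$, then
$$\lambda\nu(0)\geq\lambda\int_{-R}^R\varphi\big((\beta-\lambda\bar\rho)x\big)\,dx>1\qquad\mbox{for large }R.$$
So a fast compression is harmless, while a slow one leads to blow-up. Without the cut-off, the solution is self-similar and its velocity spread is proportional to $(1-\beta t)^{\lambda\bar\rho/\beta-1}$. A criterion based on the shrinking of this spread, which is what guides the heuristics of \cite{CSWX-24}, would miss the range $\beta/2<\lambda\bar\rho\leq\beta$.

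\medskip

(ii) Formally, for a monokinetic datum $\rho_0(x)\delta_{u_0(x)}(v)$ such that $u_0+A_0$ is increasing, we have
$$\lambda\nu\big(u_0(x)+A_0(x)\big)=\frac{\lambda\rho_0(x)}{u_0'(x)+\phi*\rho_0(x)+\lambda\rho_0(x)}.$$
Then $\theta\leq1$ reads $u_0'+\phi*\rho_0\geq0$. This is the threshold of {\sc Carrillo}, {\sc Choi}, {\sc Tadmor} and {\sc Tan} \cite{CCTT-16} for the Euler-alignment system, so Theorem \ref{main1} may be regarded as its kinetic counterpart.

\medskip

(iii) Spatially homogeneous data on $\TT$ have $\lambda\nu\equiv\lambda/(\lambda+\|\phi\|_{L^1(\TT)})$. For $\phi=0$ they are critical, and Theorem \ref{main2} is a nonlinear form of the clustering instability of granular gases \cite{GZ-93}. Any nonzero weight $\phi$ makes them strictly subcritical. The instability for $\phi=0$ persists for the analogue of \eqref{gran} on $\TT^d$: if a solution depends on $x$ only through $x_1$, then its marginal in $(x_1,v_1)$ solves \eqref{gran}.
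\end{rem}

The next result describes subcritical solutions on the line. It shows that the exponent in our a priori estimate is attained.

\begin{theo}[Large-time behavior below the threshold]\label{main3}
Let $\Omega=\RR$, $\phi=0$, $A_0(x)=\lambda\int_{-\infty}^x\rho_0$, and let $f_0\in\cD$ satisfy $\theta<1$. Let $(X(t),V(t))$ be the characteristic issued from $(y,v)\in\supp f_0$, and put $\omega=v+A_0(y)$. Then, for all $t\geq0$,
\begin{gather*}
f(t,X(t),V(t))\asymp f_0(y,v)\,(1+t)^{\frac{\lambda\nu(\omega)}{1-\lambda\nu(\omega)}},\\
\Big|V(t)-\omega+\lambda\int_{-\infty}^\omega\nu(\omega')\,d\omega'\Big|\leq C(1+t)^{-\frac{1}{1-\lambda\nu(\omega)}},
\end{gather*}
with constants depending only on $f_0$ and $\lambda$. In particular, $\|f(t)\|_\infty\asymp(1+t)^{\frac{\theta}{1-\theta}}$.
\end{theo}

Finally, the same threshold governs the measure solutions of \cite{AC-16}, which we recall in Definition \ref{Dmeas}.

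\begin{cor}[Concentration of mass]\label{main4}
Let $\Omega=\RR$, $\phi=0$ and $f_0\in\cD$. If $\theta\leq1$, the only measure solution is the smooth one. If $\theta>1$ and $I$ is as in Theorem \ref{main1}, then the spatial density of every measure solution has an atom at some time $t\leq T_I$.
\end{cor}

The mechanism behind these results is the following. Two characteristics with labels $\omega\neq\omega'$ can meet only with relative velocity $\omega-\omega'$. Hence they meet at most once, and the encounter contributes $|\omega-\omega'|^{-1}$ to the time integral of the density. The sum of these contributions diverges logarithmically at $\omega'=\omega$, with coefficient $\nu(\omega)$. The divergence is cut off at the scale $1/Z$, where $Z$ is essentially $\int_0^t\|f\|_\infty\,ds$. Since $f$ grows like $\exp(\lambda\int\rho\,dt)$ along characteristics, we arrive at $Z'\lesssim Z^\theta$, which prevents blow-up precisely when $\theta\leq1$.

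Two lines of earlier work are relevant here.

\subsubsection*{Kinetic equations of granular media}
For the cubic potential, {\sc Benedetto}, {\sc Caglioti} and {\sc Pulvirenti} \cite{BCP-97} proved local well-posedness, and global existence under a smallness assumption. Local existence for more general potentials is due to {\sc Agueh} \cite{A-16}. {\sc Agueh}, {\sc Carlier} and {\sc Illner} \cite{ACI-15} obtained a global entropy bound for potentials that are sufficiently flat at the origin, which excludes the quadratic one. For \eqref{gran}, singularities were exhibited for data with finitely many values of $\omega$ in \cite{AC-16}, for monokinetic data in \cite{CHLW-26}, and for self-similar solutions of infinite mass in \cite{CSWX-24}. None of these data belongs to $\cD$. Our criterion is specific to the quadratic potential and to one space dimension.

\subsubsection*{First-order reductions and critical thresholds}
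Besides \cite{AC-16,PP-22}, the reduction to first order has been applied to the one-dimensional CS model in \cite{HKPZ-19,CZ-21,K-21}. The conserved variable is also behind the threshold in \cite{CCTT-16}. The cumulative distributions of the individual fibers, which we use below, appear in \cite{AC-16}. For finitely many labels they are the Riemann invariants of a diagonal hyperbolic system. From this viewpoint Lemma \ref{cross} is a continuum version of the integrating factor of {\sc Lax} \cite{L-64}, which is available for the semi-Hamiltonian systems of {\sc Tsarev} \cite{Ts-91}. For the finite system, \cite{AC-16} shows that self-interaction of a fiber produces shocks. The new point is that, for a continuum of labels, this effect is replaced by a logarithmic singularity whose coefficient can be computed exactly.

\medskip

Section \ref{sec:prelim} contains the notions of solution, the first-order formulation and a continuation criterion. In Section \ref{sec:est} we prove the formula for the density along characteristics and the resulting estimate. The main theorems are proved in Section \ref{sec:main}. Two standard results are collected in the appendix.

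\subsection*{Notation}
We write $M=\int_{\Omega\times\RR}f_0$ for the mass. We fix an interval $[v_-,v_+]$ containing the velocity support of $f_0$, and put $D=v_+-v_-$. Convolutions are taken over $\Omega$. The letters $c,C$ denote positive constants that may depend on $f_0$, $\lambda$ and $\phi$, and $P\asymp Q$ means $cQ\leq P\leq CQ$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth solutions}

\begin{defi}[Smooth solution]\label{Dsmooth}
A smooth solution of \eqref{sysk} on $[0,T)$ is a nonnegative function $f\in C^\infty([0,T)\times\Omega\times\RR)$ which satisfies \eqref{sysk} pointwise, and whose restriction to $[0,T']\times\Omega\times\RR$ has compact support for every $T'<T$.
\end{defi}

\begin{pro}[Local well-posedness]\label{local}
Every $f_0\in\cD$ generates a unique maximal smooth solution, defined on an interval $[0,T^*)$. It has mass $M$ and is supported in $\{v_-\leq v\leq v_+\}$. If $T^*<+\infty$, then $\|f(t)\|_{C^1}$ is unbounded on $[0,T^*)$.
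\end{pro}

This is standard, compare \cite{BCP-97,CHLW-26}. A proof is given in the appendix.

\subsection{The first-order formulation}

Let $f$ be the maximal smooth solution, and set
$$a:=\lambda\rho+\phi*\rho,\qquad k:=\lambda j+\phi*j.$$
Then $F[f]=k-av$, and the continuity equation gives $\partial_ta+\partial_xk=0$. Therefore the function
$$A(t,x):=A_0(x)-\int_0^tk(s,x)\,ds,\qquad x\in\RR,$$
satisfies $\partial_xA=a\geq0$ and $\partial_tA=-k$. We define
$$\mu(t,x,\omega):=f\big(t,x,\omega-A(t,x)\big),\qquad\cT:=\partial_t+(\omega-A(t,x))\,\partial_x.$$
With $v=\omega-A$, the chain rule yields $\cT\mu=\partial_tf+v\partial_xf+(k-av)\partial_vf=af$. In other words,
\begin{equation}\label{first}
\partial_t\mu+\partial_x\big((\omega-A)\mu\big)=0,\qquad\rho=\int_\RR\mu\,d\omega.
\end{equation}

Let $X(t;y,\omega)$ be the solution of
\begin{equation}\label{char}
\dot X=\omega-A(t,X),\qquad X(0)=y.
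\end{equation}
Since $a$ is bounded on $[0,T']\times\RR$ for $T'<T^*$, the map $y\mapsto X(t;y,\omega)$ is an increasing diffeomorphism of $\RR$. The characteristics of \eqref{sysk} are the curves $(X,\omega-A(t,X))$, and along them
\begin{equation}\label{growth}
\mu(t,X(t;y,\omega),\omega)=\mu_0(y,\omega)\,e^{\Lambda(t;y,\omega)},\qquad\Lambda(t;y,\omega):=\int_0^ta(s,X(s;y,\omega))\,ds.
\end{equation}
In particular $\|f(t)\|_\infty=\|\mu(t)\|_\infty$ is non-decreasing.

If $\Omega=\TT$, then
$$A(t,x+1)=A(t,x)+P,\qquad P:=(\lambda+\|\phi\|_{L^1(\TT)})M>0.$$
Thus for both choices of $\Omega$ the function $\mu(t,\cdot,\omega)$ has compact support in $\RR$, locally uniformly in $(t,\omega)$. We may then define the smooth function
$$H(t,x,\omega):=\int_{-\infty}^x\mu(t,x',\omega)\,dx'.$$

\begin{lem}[Cumulative distribution of a fiber]\label{Hlem}
The function $H$ satisfies
\begin{equation}\label{Heq}
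\cT H=0,\qquad 0\leq H(t,x,\omega)\leq H(t,+\infty,\omega)=\nu(\omega).
\end{equation}
Moreover, $L_0:=\|\partial_\omega H(0)\|_\infty$ is finite and
\begin{equation}\label{Hlip}
\|\partial_\omega H(t)\|_\infty\leq L_0+\int_0^t\|f(s)\|_\infty\,ds.
\end{equation}
\end{lem}

\begin{proof}
Integrating \eqref{first} over $(-\infty,x)$ and over $\RR$ gives \eqref{Heq}. The support of $\mu_0(\cdot,\omega)$ has diameter bounded uniformly in $\omega$, and $\partial_\omega\mu_0$ is bounded, so $L_0<\infty$. Differentiating $\cT H=0$ in $\omega$ we find $\cT\partial_\omega H=-\partial_xH=-\mu$. Integration along \eqref{char} gives \eqref{Hlip}.
\end{proof}

The first-order formulation also improves the continuation criterion.

\begin{pro}[Continuation]\label{cont}
If $T^*<+\infty$, then $\|f(t)\|_\infty\to+\infty$ as $t\uparrow T^*$.
\end{pro}

\begin{proof}
Otherwise, by monotonicity, $\mu$ is bounded on $[0,T^*)$, and hence so is $a$. Differentiating $\cT\mu=a\mu$ we obtain
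$$\cT\partial_x\mu=2a\,\partial_x\mu+\mu\,\partial_xa,\qquad\cT\partial_\omega\mu=a\,\partial_\omega\mu-\partial_x\mu.$$
For fixed $(t,x)$, the function $\partial_x\mu$ vanishes outside an $\omega$-interval of length $D$. Therefore
$$|\partial_xa|\leq\lambda D\|\partial_x\mu(t)\|_\infty+M\|\phi'\|_\infty.$$
Gr\"onwall's lemma bounds first $\partial_x\mu$ and then $\partial_\omega\mu$ on $[0,T^*)$. Since $\partial_vf=\partial_\omega\mu$ and $\partial_xf=\partial_x\mu+a\,\partial_\omega\mu$, this contradicts Proposition \ref{local}.
\end{proof}

\subsection{Measure solutions}

Let $\Omega=\RR$, $\phi=0$ and $A_0(x)=\lambda\int_{-\infty}^x\rho_0$. Then
\begin{equation}\label{Am}
A=\lambda m,\qquad m(t,x):=\int_{-\infty}^x\rho(t,x')\,dx'=\int_\RR H(t,x,\omega)\,d\omega.
\end{equation}
The following notion is that of \cite[Section 2.3]{AC-16}, written in our notation. Global existence is proved there.

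\begin{defi}[Measure solution]\label{Dmeas}
A measure solution of \eqref{gran} is a narrowly continuous curve $(\tilde\mu_t)_{t\geq0}$ of nonnegative measures on $\RR^2$, with $\omega$-marginal $\nu\,d\omega$ and $\tilde\mu_0=\mu_0\,dx\,d\omega$, which solves $\partial_t\tilde\mu+\partial_x(u\tilde\mu)=0$ in distributions for a Borel function $u$ satisfying
\begin{equation}\label{incl}
\omega-\lambda\tilde\rho_t((-\infty,x])\leq u(t,x,\omega)\leq\omega-\lambda\tilde\rho_t((-\infty,x))\qquad\tilde\mu_t\otimes dt\mbox{-a.e.}
\end{equation}
Here $\tilde\rho_t$ is the $x$-marginal of $\tilde\mu_t$.
\end{defi}

\section{Density estimate along characteristics}\label{sec:est}

By \eqref{growth} and Proposition \ref{cont}, regularity depends only on the time integral of $\rho$ along characteristics. In this section we compute that integral from the values of $H$ at the initial and final times.

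\begin{lem}[Crossing formula]\label{cross}
Fix $(y,\omega)\in\RR^2$ and $t<T^*$, and write $X(s)=X(s;y,\omega)$. For $b>0$ define
\begin{equation}\label{Delta}
\Delta(b):=\big[H(t,X(t),\omega-b)-H(0,y,\omega-b)\big]+\big[H(0,y,\omega+b)-H(t,X(t),\omega+b)\big].
\end{equation}
Then $\Delta\geq0$ and
\begin{equation}\label{crossf}
\int_0^t\rho(s,X(s))\,ds=\int_0^\infty\frac{\Delta(b)}{b}\,db.
\end{equation}
If $(y,\omega)\in\supp\mu_0$, then $\Delta(b)=0$ for $b>D$.
\end{lem}

\begin{proof}
We evaluate the distribution function of a fiber $\omega'$ along the characteristic of the fiber $\omega$. By \eqref{Heq} and \eqref{char}, the terms containing $A$ cancel:
$$\frac{d}{ds}H(s,X(s),\omega')=\big[-(\omega'-A)+(\omega-A)\big]\,\partial_xH(s,X(s),\omega')=(\omega-\omega')\,\mu(s,X(s),\omega').$$
Taking $\omega'=\omega\mp b$ and integrating in time, we get
\begin{equation}\label{Delta2}
\frac{\Delta(b)}{b}=\int_0^t\big[\mu(s,X(s),\omega-b)+\mu(s,X(s),\omega+b)\big]\,ds\geq0.
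\end{equation}
Integration in $b$ and Tonelli's theorem give \eqref{crossf}. If $(y,\omega)\in\supp\mu_0$, the velocity $V(s)=\omega-A(s,X(s))$ stays in $[v_-,v_+]$. Then $\mu(s,X(s),\omega\mp b)=f(s,X(s),V(s)\mp b)$ vanishes for $b>D$.
\end{proof}

\begin{lem}[Logarithmic estimate]\label{logest}
Define
$$Z(t):=1+DL_0+D\int_0^t\|f(s)\|_\infty\,ds,\qquad\kappa:=D\|f_0\|_\infty\,e^{2\lambda(1+DL_0)}.$$
Then, for all $t\in[0,T^*)$,
\begin{equation}\label{ode}
Z'(t)=D\|f(t)\|_\infty\leq\kappa\,e^{M\|\phi\|_\infty t}\,Z(t)^\theta.
\end{equation}
\end{lem}

\begin{proof}
Let $(y,\omega)\in\supp\mu_0$. We regroup \eqref{Delta} as
$$\Delta(b)=\big[H(t,X(t),\omega-b)-H(t,X(t),\omega+b)\big]+\big[H(0,y,\omega+b)-H(0,y,\omega-b)\big].$$
By \eqref{Heq} the first bracket is at most $\theta/\lambda$, and by \eqref{Hlip} it is at most $2bZ(t)/D$. The second bracket is at most $2bL_0$. Hence
$$\Delta(b)\leq\min\Big\{\frac\theta\lambda,\frac{2bZ(t)}{D}\Big\}+2bL_0.$$
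Since $Z\geq1$, we can split the integral in \eqref{crossf} at $b=D/Z(t)\leq D$. This gives
$$\int_0^t\rho(s,X(s))\,ds\leq\int_0^{D/Z(t)}\frac{2Z(t)}{D}\,db+\int_{D/Z(t)}^D\frac{\theta}{\lambda b}\,db+2DL_0=\frac\theta\lambda\log Z(t)+2(1+DL_0).$$
As $\phi*\rho\leq M\|\phi\|_\infty$, it follows that
$$\Lambda(t;y,\omega)\leq\theta\log Z(t)+2\lambda(1+DL_0)+M\|\phi\|_\infty t.$$
We conclude by inserting this in \eqref{growth} and taking the supremum over $\supp\mu_0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We first prove the threshold, and then derive its consequences in the order in which they were stated.

\subsection{The threshold}\label{sec:thr}

\begin{proof}[Proof of Theorem \ref{main1}]
~

\smallskip

$\diamond$ {\sc Step 1}. Global regularity for $\theta\leq1$.\\
Since $Z\geq1$, we have $Z^\theta\leq Z$, and \eqref{ode} becomes a linear differential inequality. Thus $Z$ is bounded on bounded subsets of $[0,T^*)$. By \eqref{ode} the same is true of $\|f(t)\|_\infty$. Proposition \ref{cont} then gives $T^*=+\infty$.

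\medskip

$\diamond$ {\sc Step 2}. Blow-up for $\theta>1$.\\
By continuity of $\nu$ there are compact intervals $I$ with $\lambda\int_I\nu>|I|$. Fix one. The set $K:=\supp\mu_0\cap(\RR\times I)$ is compact and nonempty. Let
$$x_+(t):=\max_{(y,\omega)\in K}X(t;y,\omega),\qquad x_-(t):=\min_{(y,\omega)\in K}X(t;y,\omega).$$
These functions are Lipschitz, and $x_+(0)-x_-(0)$ is the numerator in \eqref{TI}.

Let $t$ be a point of differentiability of both, and let $(y_\pm,\omega_\pm)\in K$ attain the extrema at time $t$. The functions $x_\pm-X(\cdot\,;y_\pm,\omega_\pm)$ have an extremum at $t$, so $x_\pm'(t)=\omega_\pm-A(t,x_\pm(t))$. Every fiber $\mu(t,\cdot,\omega)$ with $\omega\in I$ is supported in $[x_-(t),x_+(t)]$ and has mass $\nu(\omega)$. Using $\partial_xA\geq\lambda\rho$, we obtain
\begin{equation}\label{shrink}
(x_+-x_-)'(t)\leq|I|-\lambda\int_{x_-(t)}^{x_+(t)}\rho(t,x)\,dx\leq|I|-\lambda\int_I\nu\,d\omega<0.
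\end{equation}
Since $x_+-x_-\geq0$ on $[0,T^*)$, this proves \eqref{TI}.

\medskip

$\diamond$ {\sc Step 3}. The blow-up rate.\\
Let $\theta>1$. By Proposition \ref{cont} and \eqref{ode}, $Z(t)\to+\infty$ as $t\uparrow T^*$. Dividing \eqref{ode} by $Z^\theta$ and integrating over $(t,T^*)$ yields
\begin{equation}\label{Zlow}
\frac{Z(t)^{1-\theta}}{\theta-1}\leq\kappa\,e^{M\|\phi\|_\infty T^*}(T^*-t).
\end{equation}
Thus $Z(t)\geq c(T^*-t)^{-1/(\theta-1)}$. If \eqref{rate} failed, the definition of $Z$ would give $Z(t)=o\big((T^*-t)^{-1/(\theta-1)}\big)$, which is a contradiction.
\end{proof}

\subsection{The periodic problem}

\begin{proof}[Proof of Theorem \ref{main2}]
We normalize $A_0(0)=0$, and recall that $P=\lambda M$ when $\phi=0$.

\medskip

$\diamond$ {\sc Step 1}. Proof of $(i)$.\\
The substitution $x\mapsto x+1$ in \eqref{nu} shows that $\nu$ is $P$-periodic. Splitting the integral in \eqref{nu} into unit intervals, we find for $n\in\mathbb{Z}$
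\begin{equation}\label{fourier}
c_n(f_0):=\int_0^P\nu(\omega)\,e^{-2\pi in\omega/P}\,d\omega=\int_0^1\int_\RR f_0(x,v)\,e^{-2\pi in(v+A_0(x))/P}\,dv\,dx.
\end{equation}
In particular $c_0=M$, so $\lambda\nu$ has mean value $1$. Hence $\theta\leq1$ if and only if $\lambda\nu\equiv1$, and $(i)$ follows from Theorem \ref{main1}. Equivalently, $T^*<+\infty$ if and only if $c_n(f_0)\neq0$ for some $n\neq0$.

\medskip

$\diamond$ {\sc Step 2}. Proof of $(ii)$.\\
If a sequence in $\cD$ converges in $L^1$ to $f_0\in\cD$, then the corresponding periods converge to $P>0$ and the primitives converge uniformly on $[0,1]$. By \eqref{fourier} and dominated convergence, each $c_n$ is continuous on $\cD$ for the $L^1$ topology. This proves openness.

For density, take $g(x,v)=\varphi(v-\varepsilon\sin2\pi x)$, where $0\leq\varphi\in C_c^\infty((-\lambda/4,\lambda/4))$ has integral $1$. For this datum $A_0(x)=\lambda x$ and $P=\lambda$, so
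$$c_1(g)=\int_\RR\varphi(v)e^{-2\pi iv/\lambda}\,dv\ \int_0^1e^{-2\pi ix-2\pi i\varepsilon\sin(2\pi x)/\lambda}\,dx.$$
The first factor has positive real part, and the second equals $-\pi\varepsilon/\lambda+O(\varepsilon^2)$. We fix $\varepsilon>0$ such that $c_1(g)\neq0$.

Given $f_0\in\cD$, let $f_0^s:=(1-s)f_0+sg$. The associated primitive and period are affine in $s$, and the period is positive for $s\in[0,1]$. By \eqref{fourier}, the function $s\mapsto c_1(f_0^s)$ is real-analytic near $[0,1]$. It does not vanish at $s=1$, so it has finitely many zeros in $[0,1]$. Therefore the solution issued from $f_0^s$ blows up for all small $s>0$, while $f_0^s\to f_0$ in $C^\infty$ as $s\to0$.

\medskip

$\diamond$ {\sc Step 3}. Proof of $(iii)$.\\
Here $\rho_0\equiv M$ and $A_0(x)=\lambda Mx$. A Taylor expansion and an integration by parts give
$$\lambda\nu(\omega)=\lambda\int_\RR h\big(\omega-\lambda Mx-\varepsilon u_0(x)\big)\,dx=1+\varepsilon r(\omega)+O(\varepsilon^2),$$
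uniformly in $\omega$. The function $r$ is periodic, has mean zero and is not identically zero. So there is a compact interval $I$ with $\int_Ir>0$, and $\lambda\int_I\nu-|I|\geq c\varepsilon$ for small $\varepsilon$. The numerator in \eqref{TI} is bounded uniformly in $\varepsilon$, whence $T^*\leq C/\varepsilon$.

Conversely, $0<\theta-1\leq C\varepsilon$, while $D$, $L_0$ and $\|f_0\|_\infty$ are bounded uniformly in $\varepsilon$. Taking $t=0$ in \eqref{Zlow} we conclude that
$$T^*\geq\frac{(1+DL_0)^{1-\theta}}{\kappa\,(\theta-1)}\geq\frac c\varepsilon.\qedhere$$
\end{proof}

\subsection{Large-time behavior}

We now use the crossing formula from above and from below, keeping track of the label.

\begin{proof}[Proof of Theorem \ref{main3}]
The solution is global by Theorem \ref{main1}. Choose a strip $S=[y_-,y_+]\times\RR$ containing $\supp\mu_0$, and put $\ell=y_+-y_-$. We write
$$\vartheta(\omega):=\lambda\nu(\omega)\in[0,\theta],\qquad p(\omega):=\frac{1}{1-\vartheta(\omega)}.$$
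The function $p\geq1$ is bounded and Lipschitz, and $p\vartheta=p-1$. Differentiating \eqref{char} with respect to $y$ and $\omega$, we get
\begin{equation}\label{jac}
\partial_yX=e^{-\Lambda},\qquad\partial_\omega X=Je^{-\Lambda},\qquad J(t;y,\omega):=\int_0^te^{\Lambda(s;y,\omega)}\,ds\geq t.
\end{equation}

\medskip

$\diamond$ {\sc Step 1}. Two-sided bounds for $\Lambda$ in terms of $J$.\\
Fix $t\geq1$ and $(y,\omega)\in S$. Define $Y(\omega')$ by $X(t;Y(\omega'),\omega')=X(t;y,\omega)$. Then $Y(\omega)=y$, and by \eqref{jac}
$$Y'(\omega')=-J(t;Y(\omega'),\omega')\leq-t.$$
Consequently $B:=\{\omega':\ Y(\omega')\in[y_-,y_+]\}$ is an interval which contains $\omega$ and has length at most $\ell/t$. Suppose that $J_1>0$ and $J_2\geq1$ satisfy
\begin{equation}\label{J12}
J_1\leq J(t;Y(\omega'),\omega')\leq J_2\qquad\mbox{for all }\omega'\in B.
\end{equation}
Then $|B|\leq\ell/J_1$. We claim that
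\begin{equation}\label{two}
c\,J_1^{\vartheta(\omega)}\leq e^{\Lambda(t;y,\omega)}\leq C\,J_2^{\vartheta(\omega)}.
\end{equation}

Indeed, \eqref{Heq} gives
\begin{equation}\label{HY}
H(t,X(t;y,\omega),\omega')=H(0,Y(\omega'),\omega'),
\end{equation}
so \eqref{Delta} takes the form
$$\Delta(b)=\int_y^{Y(\omega-b)}\mu_0(y',\omega-b)\,dy'+\int_{Y(\omega+b)}^y\mu_0(y',\omega+b)\,dy'.$$
Each interval of integration meets $[y_-,y_+]$ in a set of length at most $J_2b$. If the intervals are enlarged to half-lines, the sum becomes $\nu(\omega)+O(b)$. For $b\geq\ell/J_1$ this enlargement does not change the integrals. Hence
\begin{gather*}
\Delta(b)\leq\min\big\{2\|f_0\|_\infty J_2b,\ \nu(\omega)+Cb,\ \nu(\omega-b)+\nu(\omega+b)\big\}\qquad\mbox{for all }b>0,\\
\Delta(b)\geq\nu(\omega)-Cb\qquad\mbox{for }b\geq\ell/J_1.
\end{gather*}
We use the three upper bounds in \eqref{crossf} on $(0,1/J_2)$, $(1/J_2,1)$ and $(1,\infty)$, respectively. This gives $\Lambda\leq\vartheta(\omega)\log J_2+C$. If $J_1>\ell$, the lower bound on $(\ell/J_1,1)$ and $\Delta\geq0$ give $\Lambda\geq\vartheta(\omega)\log(J_1/\ell)-C$. If $J_1\leq\ell$, the same inequality holds because $\Lambda\geq0$. The claim follows.

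\medskip

$\diamond$ {\sc Step 2}. Closing the estimate.\\
For $T\geq1$ set
$$K_+:=\max\Big\{1,\ \sup\frac{J(t;y,\omega)}{t^{p(\omega)}}\Big\},\qquad K_-:=\min\Big\{1,\ \inf\frac{J(t;y,\omega)}{t^{p(\omega)}}\Big\},$$
where $t$ ranges over $[1,T]$ and $(y,\omega)$ over $S$. Both numbers are finite and positive, since $\rho$ is bounded on $[0,T]\times\RR$.

For $\omega'\in B$ we have $|p(\omega')-p(\omega)|\log t\leq Ct^{-1}\log t\leq C$. So \eqref{J12} holds with $J_1=cK_-t^{p(\omega)}$ and $J_2=CK_+t^{p(\omega)}$, and \eqref{two} becomes
\begin{equation}\label{two2}
c\,K_-^\theta\,t^{p(\omega)-1}\leq e^{\Lambda(t;y,\omega)}\leq C\,K_+^\theta\,t^{p(\omega)-1},\qquad1\leq t\leq T,
\end{equation}
with constants independent of $T$. For $t\leq1$ we have $1\leq e^\Lambda\leq C$. Integrating in time, we obtain
$$c\,K_-^\theta\,t^{p(\omega)}\leq J(t;y,\omega)\leq C\,K_+^\theta\,t^{p(\omega)},\qquad1\leq t\leq T.$$
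Thus $K_+\leq CK_+^\theta$ and $K_-\geq cK_-^\theta$. As $\theta<1$, it follows that $c\leq K_-\leq K_+\leq C$ uniformly in $T$.

\medskip

$\diamond$ {\sc Step 3}. Conclusion.\\
By \eqref{two2} we have $e^\Lambda\asymp(1+t)^{p(\omega)-1}$ on $S$ for all $t\geq0$. In view of \eqref{growth}, this is the first assertion. It gives the upper bound for $\|f(t)\|_\infty$. The lower bound follows by choosing $\omega$ with $\vartheta(\omega)=\theta$ and $y$ with $\mu_0(y,\omega)>0$.

By \eqref{HY}, the quantity $H(t,X(t;y,\omega),\omega')$ equals $\nu(\omega')$ to the left of $B$ and vanishes to the right of $B$. Hence, by \eqref{Am},
$$\Big|V(t)-\omega+\lambda\int_{-\infty}^\omega\nu\,d\omega'\Big|=\lambda\Big|m(t,X(t))-\int_{-\infty}^\omega\nu\,d\omega'\Big|\leq\theta|B|\leq\frac{\theta\ell}{J_1}\leq Ct^{-p(\omega)}$$
for $t\geq1$. For $t\leq1$ the left-hand side is at most $\lambda M$.
\end{proof}

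\subsection{Concentration in measure solutions}

\begin{proof}[Proof of Corollary \ref{main4}]
Let $\tilde\mu$ be a measure solution and fix $T>0$. The field $(u,0)$ is bounded $\tilde\mu_t\otimes dt$-a.e., because $\nu$ has compact support. By Theorem \ref{super} there is a measure $\eta$ of mass $M$ on pairs $(\gamma,\omega)\in C([0,T])\times\RR$ whose image under $(\gamma,\omega)\mapsto(\gamma(t),\omega)$ is $\tilde\mu_t$. It is concentrated on uniformly Lipschitz curves with $\dot\gamma=u(t,\gamma,\omega)$. By Fubini's theorem, \eqref{incl} holds at almost every time along $\eta$-almost every curve.

\medskip

$\diamond$ {\sc Step 1}. The case $\theta\leq1$.\\
Let $\rho$, $m$ and $X$ belong to the global smooth solution, and let $\delta(t)$ be the $\eta$-essential supremum of $|\gamma(t)-X(t;\gamma(0),\omega)|$. The function $\delta$ is Lipschitz and $\delta(0)=0$. The images of $\eta$ under $\gamma(t)$ and $X(t;\gamma(0),\omega)$ are $\tilde\rho_t$ and $\rho(t)\,dx$, respectively. Therefore
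$$m(t,x-\delta(t))\leq\tilde\rho_t((-\infty,x))\leq\tilde\rho_t((-\infty,x])\leq m(t,x+\delta(t)).$$
Together with \eqref{incl} and \eqref{char}, this gives
$$\delta(t)\leq2\lambda\int_0^t\|\rho(s)\|_\infty\,\delta(s)\,ds.$$
Hence $\delta\equiv0$, and $\tilde\mu$ is the smooth solution.

\medskip

$\diamond$ {\sc Step 2}. The case $\theta>1$.\\
Take $T=T_I$ and suppose that $\tilde\rho_t$ has no atoms for any $t\in[0,T]$. By narrow continuity, $\tilde m(t,x):=\tilde\rho_t((-\infty,x])$ is then jointly continuous, and $\eta$-almost every curve solves $\dot\gamma=\omega-\lambda\tilde m(t,\gamma)$.

Let $\tilde K$ be the support of the restriction of $\eta$ to $\{\omega\in I\}$. It is compact by the Arzel\`a-Ascoli theorem. The integral form of the differential equation is preserved by uniform limits, so every element of $\tilde K$ is a $C^1$ solution. Moreover, its initial point $(\gamma(0),\omega)$ lies in the set $K$ of Section \ref{sec:thr}.

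Define $x_\pm(t)$ as the extrema of $\gamma(t)$ over $\tilde K$. Since there are no atoms,
$$\tilde m(t,x_+(t))-\tilde m(t,x_-(t))=\tilde\rho_t\big([x_-(t),x_+(t)]\big)\geq\int_I\nu\,d\omega.$$
The derivation of \eqref{shrink} therefore applies, and gives $x_+(T_I)=x_-(T_I)$. So $\tilde\rho_{T_I}$ has an atom, which contradicts our assumption.
\end{proof}

\appendix

\section{Two standard results}

\begin{proof}[Proof of Proposition \ref{local}]
Starting from $f^0=f_0$, solve the linear problems
$$\partial_tf^{n+1}+v\,\partial_xf^{n+1}+\partial_v\big(F[f^n]f^{n+1}\big)=0,\qquad f^{n+1}(0)=f_0.$$
If $f^n\geq0$ is supported in the strip $\{v_-\leq v\leq v_+\}$, then $F[f^n]\geq0$ at $v=v_-$ and $F[f^n]\leq0$ at $v=v_+$. By induction, all iterates are smooth and nonnegative, have mass $M$, and are supported in the strip. Their spatial supports spread with bounded speed.

On the strip, the $C^k$ norms of $F[f^n]$ and $\partial_vF[f^n]$ are at most $C_k(1+\|f^n\|_{C^k})$. We differentiate the equation, integrate along characteristics, and use the Leibniz rule with interpolation. For $k\geq1$ this gives
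\begin{multline*}
\|f^{n+1}(t)\|_{C^k}\leq\|f_0\|_{C^k}\\
+C_k\int_0^t\Big[(1+\|f^n\|_{C^1})\|f^{n+1}\|_{C^k}+(1+\|f^n\|_{C^k})\|f^{n+1}\|_{C^1}\Big]\,ds.
\end{multline*}
The case $k=1$ gives a uniform $C^1$ bound on an interval $[0,\tau]$, where $\tau$ depends only on $\lambda$, $\phi$, $M$, $v_\pm$ and an upper bound for $\|f_0\|_{C^1}$. On this interval the inequalities with $k\geq2$ are linear, so every $C^k$ norm is bounded uniformly in $n$.

The equation for the difference of consecutive iterates yields
$$\|f^{n+1}(t)-f^n(t)\|_\infty\leq C\int_0^t\|f^n(s)-f^{n-1}(s)\|_\infty\,ds.$$
Hence the iterates converge uniformly, and by interpolation in every $C^k$, to a solution on $[0,\tau]$. Its smoothness in time follows from the equation. The same difference estimate gives uniqueness. The dependence of $\tau$ on the data gives the continuation criterion.
\end{proof}

The second result is the superposition principle \cite[Theorem 8.2.1]{AGS-08}, stated for measures of mass $M$.

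\begin{theo}[Superposition]\label{super}
Let $(\sigma_t)_{t\in[0,T]}$ be a narrowly continuous curve of nonnegative measures of mass $M$ on $\RR^n$. Suppose that $\partial_t\sigma+{\rm div}(w\sigma)=0$ in distributions, where $w$ is a Borel field with $\int_0^T\int|w|^2\,d\sigma_t\,dt<\infty$. Then there is a nonnegative measure $\eta$ on $C([0,T],\RR^n)$, concentrated on absolutely continuous integral curves of $w$, whose image under evaluation at time $t$ is $\sigma_t$ for every $t\in[0,T]$.
\end{theo}

\end{document}
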